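\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\RSK}{RSK}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tr}{Tr}

\title[Corner submatrices under RSK]{Corner submatrices under RSK:\\ a Greene formula, keys, and Cauchy identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
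Let $A$ be a matrix of nonnegative integers and let $(P,Q)$ be its image under the Robinson--Schensted--Knuth correspondence. We give a closed formula, in terms of $P$ and $Q$, for the RSK shape of every southeast corner submatrix of $A$. Each Greene invariant of the corner is a maximum, over sets of tableau columns, of a statistic of $P$ plus the same statistic of $Q$, minus the total length of those columns. For the first invariant, only the right keys of $P$ and $Q$ are involved. Pena's description of the RSK image of matrices supported on a skew Ferrers diagram is the case in which this first invariant is required to vanish, for $A$ and for its rotation.

We deduce the RSK image under arbitrary bounds on the antidiagonals in all northwest and southeast corners. This gives positive Cauchy expansions for the Hilbert series of all ideals defined by rank conditions in these corners, including Schubert determinantal ideals and double Bruhat ideals. When the bounds come from partial permutations, a parking rule computes the indices in the expansion.

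We also prove a converse: a property of the support of $A$ can be read from the two right keys if and only if it depends only on the lengths of the longest antidiagonals in the southeast corners.
\end{abstract}

\maketitle

\section{Introduction}

The Robinson--Schensted--Knuth correspondence encodes a matrix $A\in\N^{n\times m}$ by two semistandard tableaux $P$ and $Q$ of a common shape, whose contents are the column sums and the row sums of $A$. Summing over all matrices gives the Cauchy identity
\[
\prod_{i,j}\frac1{1-x_iy_j}=\sum_\nu s_\nu(x)s_\nu(y).
\]
Greene's theorem \cite{Greene} explains what the shape measures. Call a set of cells an \emph{antidiagonal} if it runs strictly from northeast to southwest. The first $k$ columns of the shape have total length $g_k(A)$, the largest total size of $k$ antidiagonals that together use each cell $(i,j)$ at most $A_{ij}$ times.

In this article we ask how the tableaux record the same data for a part of the matrix. Let $A^{a,b}$ be the southeast corner of $A$ formed by the rows $i\ge a$ and the columns $j\ge b$. If $a=1$ or $b=1$, the shape of $A^{a,b}$ is found by restricting one of the two tableaux and rectifying. In general it depends on both. Deciding merely whether $A^{a,b}=0$ already amounts to describing the RSK image of the matrices supported on a Ferrers diagram.

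That special case has a long history. Lascoux \cite{Lascoux} expanded the Cauchy kernel of a staircase in Demazure atoms and key polynomials. Further proofs, and extensions to truncated staircases, are due to Azenhas and Emami \cite{AE}, Choi and Kwon \cite{CK}, and Azenhas, Gobet and Lecouvey \cite{AGL}. The expansion for every Ferrers diagram was found by Feigin, Khoroshkin and Makedonskyi \cite{FKM}; see also \cite{KhM}. Building on joint work with Lapointe \cite{LP}, Pena \cite{Pena} then showed that $A$ is supported on a skew Ferrers diagram $\lambda/\mu$ exactly when the left and right keys of $P$ obey bounds computed from the keys of $Q$. This is the result that we extend.

A second line of work concerns determinantal ideals, whose standard monomials are the matrices without long antidiagonals in prescribed regions. Sturmfels \cite{Sturmfels} and Herzog and Trung \cite{HT} used RSK for regions consisting of full rows or full columns, and Kreiman \cite{Kreiman} used a bounded variant of RSK for Richardson varieties in Grassmannians. For positroid varieties, Almousa, Gao and Huang \cite{AGH} described standard monomials through generalized antidiagonals in rectangular tableaux. Price, Stelzer and Yong \cite{PSY1,PSY2} decomposed the quotients by Schubert determinantal and double Bruhat ideals under Levi subgroups, by imposing ballot conditions on the RSK pairs of the standard monomials. The results below say, in terms of the tableaux alone, which pairs those are.

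Our main result is Theorem~\ref{thm:main}. Let $c_r$ be the length of column $r$ of $P$. For a tableau $T$ and a set $R$ of column indices, let $f_R(T;b)$ be the largest total length of disjoint decreasing subwords of the column word of $T$, one for each $r\in R$, where all letters are at least $b$ and the subword indexed by $r$ avoids the first $r-1$ columns. Then, for all $a$, $b$ and $k$,
\begin{equation}\label{eq:intro1}
g_k(A^{a,b})=\max_{|R|\le k}\Bigl(f_R(Q;a)+f_R(P;b)-\sum_{r\in R}c_r\Bigr).
\end{equation}
For $a=b=1$ this is Greene's theorem. For large $k$ it inverts RSK, and so it describes the image of the matrices supported on any set of cells. To prove it, we complete the insertion tableau to a rectangle with auxiliary letters. Each insertion then expels one letter, which names the newly created cell. This produces a single Knuth equivalence involving both tableaux, and \eqref{eq:intro1} follows by applying Greene's theorem to its two sides.

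For $k=1$ the formula involves only the right keys. If $I_r$ and $J_r$ are the sets of entries in column $r$ of $K_+(Q)$ and $K_+(P)$, then the longest antidiagonal in the support of $A^{a,b}$ has size
\begin{equation}\label{eq:intro2}
d_A(a,b)=\max_{r\ge1}\bigl(|I_r\cap[a,n]|+|J_r\cap[b,m]|-c_r\bigr).
\end{equation}
The Ferrers theorem of \cite{Pena} is equivalent to the statement that the two sides of \eqref{eq:intro2} vanish together. Knowing that they are equal, we can impose arbitrary upper bounds $\rho$ on $d_A$, and arbitrary upper bounds $\sigma$ on its northwest counterpart. The generating series $\Omega_{\sigma,\rho}$ of the resulting matrices is the Hilbert series of the ring defined by the corresponding rank conditions. When the bounds are the rank functions of partial permutations $v$ and $w$, we obtain
\[
\Omega_{\rk_v,\rk_w}(x,y)=\sum_{\alpha,\beta}\mathcal A_{\alpha,\beta}(x)\,K_{\alpha_v,\beta^w}(y).
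\]
Here $\mathcal A_{\alpha,\beta}$ and $K_{\gamma,\delta}$ are the tableau polynomials that appear in Pena's skew identity, and $\alpha_v$ and $\beta^w$ are computed by a parking rule. The skew Ferrers kernels arise for particular $v$ and $w$. We also show that the right keys carry no information about the support beyond the array $d_A$ (Theorem~\ref{thm:converse}).

Section~\ref{sec:prelim} fixes notation and lists the classical facts that we use. Section~\ref{sec:greene} proves \eqref{eq:intro1} and \eqref{eq:intro2}. Section~\ref{sec:parking} treats bounds given by one partial permutation, and Section~\ref{sec:two} treats two-sided bounds. The converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:special} relates our identities to earlier ones, and Appendix~\ref{app} justifies their reading as Hilbert series. The proofs in Sections~\ref{sec:greene}--\ref{sec:converse} do not rely on \cite{LP} or \cite{Pena}.

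\section{Preliminaries}\label{sec:prelim}

We write $\N=\{0,1,2,\dots\}$, $[a,b]=\{a,a+1,\dots,b\}$ and $[n]=[1,n]$. Tableaux are semistandard and drawn in English notation. The monomial $x^T$ records the content of a tableau $T$.

\subsection{Words, RSK, and Greene's theorem}

A word is \emph{decreasing} if it is strictly decreasing. Subwords are \emph{disjoint} if they occupy disjoint sets of positions. For a word $u$, let $g_k(u)$ be the largest total length of $k$ disjoint, possibly empty, decreasing subwords, and let $u|_{\ge b}$ be obtained by erasing the letters smaller than $b$.

The column word $\col(T)$ of a tableau or skew tableau lists the columns from left to right, each read from bottom to top. A decreasing subword of $\col(T)$ contains at most one entry from each row. Knuth equivalence is written $\equiv$, and the \emph{shape} of a word is that of its insertion tableau.

The biword of $A\in\N^{n\times m}$ contains $A_{ij}$ copies of $\binom ij$, in lexicographic order. We write $\RSK(A)=(P,Q)$, where $P$ is obtained by row inserting the bottom letters and $Q$ records the top letters. Thus
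\[
(xy)^A:=\prod_{i,j}(x_iy_j)^{A_{ij}}=x^Qy^P .
\]
Let $|A|$ be the sum of the entries of $A$, and let $A^\circ$ be $A$ rotated by $180^\circ$. We use the following facts, for which see \cite[Chapters~1--4 and Appendix~A]{Fulton}.
\begin{enumerate}
\item[(F1)] Knuth equivalence is compatible with concatenation, and $u\equiv u'$ implies $u|_{\ge b}\equiv u'|_{\ge b}$. Moreover $\col(T\leftarrow j)\equiv\col(T)\,j$, and the shape of $uu'$ contains the shape of $u'$.
\item[(F2)] (Greene \cite{Greene}.) The number $g_k(u)$ is the total length of the first $k$ columns of the shape of $u$. In particular it depends only on the Knuth class of $u$.
\item[(F3)] Cells of $Q$ with the same entry are created from left to right.
\item[(F4)] $\RSK(A^\circ)=(\ev P,\ev Q)$, where $\ev$ is evacuation on the alphabets $[m]$ and $[n]$, respectively.
\end{enumerate}

An \emph{antidiagonal} is a set of cells $(i_1,j_1),\dots,(i_s,j_s)$ with $i_1<\dots<i_s$ and $j_1>\dots>j_s$. Decreasing subwords of the bottom row of the biword correspond to antidiagonals in $\supp(A)$, and we write $g_k(A)$ for the value of $g_k$ on that row. For $a\in[n+1]$ and $b\in[m+1]$, let $A^{a,b}$ be obtained from $A$ by setting to zero the entries outside $[a,n]\times[b,m]$, and put
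\[
d_A(a,b)=g_1(A^{a,b}).
\]
The array $d_A$ depends only on $\supp(A)$.

\subsection{Keys, atoms, and key polynomials}

For $\alpha\in\N^n$ and $r\ge1$, put $I_r(\alpha)=\{i:\alpha_i\ge r\}$. The \emph{key} $K(\alpha)$ is the tableau with columns $I_1(\alpha)\supseteq I_2(\alpha)\supseteq\cdots$. Its shape is the partition $\alpha^+$ obtained by sorting $\alpha$, and it is the only tableau of that shape with content $\alpha$. Keys of the same shape are compared entrywise. For $\gamma,\delta\in\N^m$ with $\gamma^+=\delta^+$, this means that
\begin{equation}\label{eq:order}
K(\gamma)\le K(\delta)\iff |I_r(\gamma)\cap[b,m]|\le|I_r(\delta)\cap[b,m]|\quad\text{for all }r,b .
\end{equation}

Let $T$ have column lengths $c_1\ge\dots\ge c_\ell>0$. A \emph{frank factorization} of $T$ is a product $u_1\cdots u_\ell\equiv\col(T)$ of decreasing words whose lengths are a rearrangement of $c_1,\dots,c_\ell$. Every rearrangement occurs, and the last factor depends only on its length. The \emph{right key} $K_+(T)$ is the key whose column $r$ is the last factor of length $c_r$. The \emph{left key} $K_-(T)$ is defined in the same way from first factors; see \cite{LS} and \cite[Appendix~A.5]{Fulton}. A key is its own left and right key.

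Write $\omega\alpha$ for $\alpha$ read backwards. Evacuation reverses words and complements their letters, so it exchanges first and last factors. Hence
\begin{equation}\label{eq:evac}
K_-(T)=K(\alpha)\iff K_+(\ev T)=K(\omega\alpha).
\end{equation}
Also, by \eqref{eq:order}, $K(\gamma)\le K(\delta)$ if and only if $K(\omega\delta)\le K(\omega\gamma)$.

Following \cite{LS}, the Demazure atoms and the key polynomials are
\[
\hat K_\beta(x)=\sum_{K_+(T)=K(\beta)}x^T,\qquad K_\delta(y)=\sum_{K_+(T)\le K(\delta)}y^T .
\]
For their two-sided versions we keep the notation of \cite{Pena}:
\[
\mathcal A_{\alpha,\beta}(x)=\sum_{\substack{K_-(T)=K(\alpha)\\K_+(T)=K(\beta)}}x^T,\qquad
K_{\gamma,\delta}(y)=\sum_{\substack{K_-(T)\ge K(\gamma)\\K_+(T)\le K(\delta)}}y^T .
\]

\section{Flagged Greene numbers and corner submatrices}\label{sec:greene}

\subsection{Flagged Greene numbers}

We regard a tableau with $\ell$ columns as having empty columns in all positions $r>\ell$, so that $c_r=0$ for such $r$.

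\begin{definition}
Let $T$ be a tableau, $R$ a finite set of positive integers, and $b\ge1$. Define $f_R(T;b)$ to be the largest total length of a family $(u_r)_{r\in R}$ of disjoint decreasing subwords of $\col(T)|_{\ge b}$ such that $u_r$ uses only entries from columns $r,r+1,\dots$ of $T$.
\end{definition}

Indices $r>\ell$ do not affect $f_R(T;b)$. When $R$ has one element, these numbers encode the right key. The next lemma is a form of the description of right keys by Lapointe and Pena \cite[Proposition~27]{LP}; we include a short proof.

\begin{lemma}\label{lem:key}
The number $f_{\{r\}}(T;b)$ counts the entries that are at least $b$ in column $r$ of $K_+(T)$.
\end{lemma}

\begin{proof}
We may assume $r\le\ell$. Let $T'$ consist of columns $r,\dots,\ell$ of $T$. Slide $T'$ by jeu de taquin into the southeast corner of its bounding rectangle. The resulting skew tableau $S$ has the shape of $T'$ rotated by $180^\circ$, and $\col(S)\equiv\col(T')$. The first $r-1$ columns of $T$, followed by the columns of $S$, form a frank factorization of $T$. So the last column of $S$ is column $r$ of $K_+(T)$.

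By (F1) and (F2), $f_{\{r\}}(T;b)=g_1(\col(S)|_{\ge b})$. Every row of $S$ that contains an entry at least $b$ contains one in the last column. Since a decreasing subword meets each row at most once, the last column supplies a longest one.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A\in\N^{n\times m}$ and $\RSK(A)=(P,Q)$, and let $c_1\ge\dots\ge c_\ell$ be the column lengths of $P$. For all $a\in[n+1]$, $b\in[m+1]$ and $k\ge1$,
\begin{equation}\label{eq:main}
g_k(A^{a,b})=\max_{\substack{R\subseteq[\ell]\\|R|\le k}}\Bigl(f_R(Q;a)+f_R(P;b)-\sum_{r\in R}c_r\Bigr).
\end{equation}
\end{theorem}

By (F2), these numbers determine the RSK shape of $A^{a,b}$. The proof is given in Section~\ref{ssec:proof}.

\begin{example}
Take $a=b=2$ and
\[
A=\begin{pmatrix}0&1&1\\1&1&1\\1&1&0\end{pmatrix},\qquad
P=Q=\begin{matrix}1&1&2\\2&2&3\\3&&\end{matrix}\ .
\]
The column lengths are $3,2,2$, and $\col(P)|_{\ge2}=32\cdot2\cdot32$, where dots separate columns. We find
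\[
\begin{array}{c|ccccccc}
R&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\\hline
f_R(P;2)&2&2&2&4&4&3&5\\
2f_R(P;2)-\sum_{r\in R}c_r&1&2&2&3&3&2&3
\end{array}
\]
So $g_1(A^{2,2})=2$ and $g_2(A^{2,2})=g_3(A^{2,2})=3$. Indeed, the bottom word of $A^{2,2}$ is $232$, of shape $(2,1)$.
\end{example}

\subsection{Insertion into a completed tableau}

Fix positive integers $H$ and $W$. For each cell $(s,r)\in[H]\times[W]$, introduce an \emph{auxiliary letter} $\langle s,r\rangle$. Auxiliary letters are larger than the \emph{ordinary} letters $1,\dots,m$, and are ordered as their cells are read in a column word:
\[
\langle s,r\rangle<\langle s',r'\rangle\iff r<r',\quad\text{or}\quad r=r'\text{ and }s>s'.
\]
For $b\in[m+1]$, the operation $u\mapsto u|_{\ge b}$ keeps all auxiliary letters.

\begin{definition}
Let $T$ be a tableau with ordinary entries that fits in $H$ rows and $W$ columns. Its \emph{completion} $\widetilde T$ is the filling of the $H\times W$ rectangle obtained as follows. If column $r$ of $T$ has length $c$, write below it, from top to bottom,
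\[
\langle H,r\rangle<\langle H-1,r\rangle<\dots<\langle c+1,r\rangle .
\]
\end{definition}

Each row of $\widetilde T$ consists of a row of $T$ followed by auxiliary letters with increasing second index. Hence $\widetilde T$ is a tableau.

\begin{lemma}\label{lem:step}
Let $j$ be an ordinary letter. Suppose that $T'=T\leftarrow j$ fits in the rectangle, and let $(s,r)$ be its new cell. Then
\[
\col(\widetilde T)\,j\equiv\langle s,r\rangle\,\col(\widetilde{T'}).
\]
\end{lemma}

\begin{proof}
Insert $j$ into $\widetilde T$. In each row the ordinary entries precede the auxiliary ones, so in rows $1,\dots,s-1$ the same entries are bumped as in $T$. The letter that reaches row $s$ is at least as large as the $r-1$ ordinary entries of that row. It therefore takes the cell $(s,r)$ and bumps the top auxiliary letter of column $r$.

In each lower row, the arriving letter is auxiliary with second index $r$. The entries to the left of column $r$ are smaller than it, and the entry in column $r$ is larger. Thus the auxiliary letters of column $r$ move down one step. The lowest one is $\langle s,r\rangle$, because column $r$ of $T$ has length $s-1$, and it forms a new row $H+1$. The first $H$ rows now form $\widetilde{T'}$. So $\col(\widetilde T\leftarrow j)=\langle s,r\rangle\col(\widetilde{T'})$, and (F1) finishes the proof.
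\end{proof}

We now iterate. Let $\RSK(A)=(P,Q)$, suppose that $P$ fits in the rectangle, and fix $a$. Let $U$ be the insertion tableau of the rows $i<a$ of $A$, and let $u$ be the bottom word of the rows $i\ge a$. Let $\zeta$ list the letters $\langle s,r\rangle$ with $Q(s,r)\ge a$, in the order in which RSK creates their cells. Lemma~\ref{lem:step}, applied to each letter of $u$ in turn, gives
\begin{equation}\label{eq:plactic}
\col(\widetilde U)\,u\equiv\zeta\,\col(\widetilde P).
\end{equation}

\begin{lemma}\label{lem:zeta}
A set of cells of $Q$ with entries at least $a$ indexes a decreasing subword of $\zeta$ if and only if it indexes a decreasing subword of $\col(Q)$.
\end{lemma}

\begin{proof}
It suffices to consider two cells $p$ and $q$, with $p$ read before $q$ in $\col(Q)$. The auxiliary letter of $p$ is the smaller one, so the two cells give a decreasing subword of $\zeta$ exactly when $q$ is created before $p$. If $Q(p)=Q(q)$, then $p$ lies strictly to the left of $q$ and is created first, by (F3). Hence $q$ is created first exactly when $Q(p)>Q(q)$.
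\end{proof}

\subsection{Proof of the formula and first consequences}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $H=2|A|+1$ and $W=\ell+k$. Erase the letters smaller than $b$ from \eqref{eq:plactic}, obtaining the words
\[
X=\col(\widetilde U)|_{\ge b}\;u|_{\ge b},\qquad Y=\zeta\;\col(\widetilde P)|_{\ge b}.
\]
By (F1) and (F2), $g_k(X)=g_k(Y)$. We compute both numbers.

\smallskip\noindent\emph{The word $X$.}
A decreasing subword of $\col(\widetilde U)$ has at most $H$ letters, so $g_k(X)\le kH+g_k(u|_{\ge b})$. The last $k$ columns of $\widetilde U$ are disjoint decreasing words of $H$ auxiliary letters each. Any of them can be followed by any decreasing subword of $u|_{\ge b}$, so the bound is attained. Since $u|_{\ge b}$ is the bottom word of $A^{a,b}$,
\begin{equation}\label{eq:X}
g_k(X)=kH+g_k(A^{a,b}).
\end{equation}

\smallskip\noindent\emph{The word $Y$.}
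We claim that
\begin{equation}\label{eq:Y}
g_k(Y)=\max_{\substack{R\subseteq[W]\\|R|=k}}\Bigl(f_R(Q;a)+\sum_{r\in R}(H-c_r)+f_R(P;b)\Bigr).
\end{equation}
Call the factor $B_r=\langle c_r+1,r\rangle\cdots\langle H,r\rangle$ of $\col(\widetilde P)$ the $r$-th \emph{block}. It is decreasing, has length $H-c_r$, and is read immediately before column $r$ of $P$.

Given $R$, choose families $(q_r)$ and $(p_r)$ that attain $f_R(Q;a)$ and $f_R(P;b)$. By Lemma~\ref{lem:zeta}, the cells of $q_r$ index a decreasing subword $\zeta_r$ of $\zeta$. Each letter $\langle s,r'\rangle$ of $\zeta_r$ has $r'>r$, or else $r'=r$ and $s\le c_r$, so it exceeds every letter of $B_r$. The letters of $p_r$ are ordinary and occur after $B_r$. Thus the words $\zeta_rB_rp_r$, for $r\in R$, are disjoint decreasing subwords of $Y$. This proves the inequality $\ge$ in \eqref{eq:Y}. Taking $R=[\ell+1,W]$ shows in particular that $g_k(Y)\ge kH$.

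Conversely, take $k$ disjoint decreasing subwords of $Y$ of total length $g_k(Y)$. Each meets at most one block, because later blocks have larger letters. At most $2|A|$ letters of $Y$ lie outside the blocks. If the family met fewer than $k$ blocks, its total length would be at most $(k-1)H+2|A|<kH$, which is impossible. So each subword meets exactly one block, and these blocks are distinct. Let $R$ be the set of their indices.

Consider the subword that meets $B_r$. Its letters in $\zeta$ exceed a letter of $B_r$, so their cells lie in columns $r'\ge r$. By Lemma~\ref{lem:zeta}, those cells index a decreasing subword of $\col(Q)|_{\ge a}$. Its ordinary letters come after a letter of $B_r$, so they lie in columns $r'\ge r$ of $P$. Hence the whole family has at most $f_R(Q;a)$ letters in $\zeta$, at most $\sum_{r\in R}(H-c_r)$ letters in blocks, and at most $f_R(P;b)$ ordinary letters. This proves \eqref{eq:Y}.

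\smallskip
Now equate \eqref{eq:X} and \eqref{eq:Y}, and subtract $kH$. The resulting term for $R$ depends only on $R\cap[\ell]$. Since $W=\ell+k$, this intersection ranges over all subsets of $[\ell]$ with at most $k$ elements.
\end{proof}

By (F4), the theorem applied to $(\ev P,\ev Q)$ gives the shapes of all northwest corners of $A$ as well. We next consider the two extreme values of $k$.

\begin{corollary}\label{cor:inverse}
Let $P$ and $Q$ be tableaux of the same shape with entries in $[m]$ and $[n]$. Let $G(a,b)$ be the maximum in \eqref{eq:main}, taken over all $R\subseteq[\ell]$. Then $A=\RSK^{-1}(P,Q)$ is given by
\[
A_{ab}=G(a,b)-G(a+1,b)-G(a,b+1)+G(a+1,b+1).
\]
In particular, for any $D\subseteq[n]\times[m]$, the pair $(P,Q)$ comes from a matrix supported on $D$ if and only if this expression vanishes for all $(a,b)\notin D$.
\end{corollary}

\begin{proof}
For $k>|A|$, Theorem~\ref{thm:main} reads $|A^{a,b}|=G(a,b)$.
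\end{proof}

A piecewise-linear inversion formula of a different form, by lattice paths weighted with Gelfand--Tsetlin coordinates, is due to Noumi and Yamada \cite{NY}.

For $\beta\in\N^n$ and $\delta\in\N^m$ with $\beta^+=\delta^+$, define
\begin{equation}\label{eq:dkeys}
d_{\beta,\delta}(a,b)=\max_{r\ge1}\bigl(|I_r(\delta)\cap[b,m]|-|I_r(\beta)\cap[a-1]|\bigr).
\end{equation}
The terms vanish for large $r$, so $d_{\beta,\delta}\ge0$.

\begin{corollary}\label{cor:keys}
If $\RSK(A)=(P,Q)$, $K_+(Q)=K(\beta)$ and $K_+(P)=K(\delta)$, then $d_A=d_{\beta,\delta}$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} with $k=1$, together with Lemma~\ref{lem:key}, gives \eqref{eq:intro2}; the indices $r>\ell$ account for $R=\varnothing$. It remains to note that $c_r-|I_r(\beta)\cap[a,n]|=|I_r(\beta)\cap[a-1]|$.
\end{proof}

\begin{remark}\label{rem:E}
Write $I_r(\beta)=\{i_1<\dots<i_c\}$ and $I_r(\delta)=\{j_1>\dots>j_c\}$, and form the antidiagonal
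\[
E_r(A)=\{(i_1,j_1),\dots,(i_c,j_c)\}.
\]
The cell $(i_t,j_t)$ lies in $[a,n]\times[b,m]$ exactly when $|I_r(\beta)\cap[a-1]|<t\le|I_r(\delta)\cap[b,m]|$. So $d_A(a,b)$ is the largest number of cells that a single $E_r(A)$ has in this corner.
\end{remark}

\section{Partial permutations and a parking construction of $\beta^w$}\label{sec:parking}

Corollary~\ref{cor:keys} translates any bound on $d_A$ into inequalities between right keys. For bounds that come from partial permutations, these inequalities reduce to a comparison of $K_+(P)$ with one key.

A \emph{partial permutation} is a set $w\subseteq[n]\times[m]$ of cells, called \emph{rooks}, no two in the same row or column. Put
\[
\rk_w(a,b)=\bigl|w\cap([a,n]\times[b,m])\bigr|,\qquad
\mathcal B_w=\{A\in\N^{n\times m}:d_A\le\rk_w\}.
\]

\begin{definition}
Let $I\subseteq[n]$, and regard its elements as parking places. Process the rooks of $w$ by decreasing column. A rook in row $i$ takes the largest free place that is at most $i$; if there is none, it leaves. Let $w(I)\subseteq[m]$ be the set of columns of the rooks that park.
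\end{definition}

This is the usual greedy matching for nested sets. Its use here was suggested by the parking procedure of \cite[Section~4]{Pena}, in which the cars are the parts of a composition.

\begin{lemma}\label{lem:park}
For every $I\subseteq[n]$ and $b\in[m]$,
\begin{equation}\label{eq:park}
|w(I)\cap[b,m]|=\min_{a\in[n+1]}\bigl(|I\cap[a-1]|+\rk_w(a,b)\bigr).
\end{equation}
Moreover, $I\subseteq I'$ implies $w(I)\subseteq w(I')$.
\end{lemma}

\begin{proof}
Stop the process after the rooks in columns $j\ge b$. For any $a$, a parked rook either lies in a row $i\ge a$ or occupies a place smaller than $a$. This gives the inequality $\le$. Now let $a$ be the smallest place that is still free, or $a=n+1$ if there is none. All places in $I\cap[a-1]$ are occupied. Every processed rook in a row $i\ge a$ found $a$ free, and hence took a place larger than $a$. So equality holds for this $a$.

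For the second statement, run the process for $I$ and $I'$ together, with sets of free places $F$ and $F'$. Suppose that $F\subseteq F'$ before some step. If the rook parks in $F$, then it parks in $F'$. If the place it takes in $F'$ belongs to $F$, then it takes the same place in $F$. So $F\subseteq F'$ still holds after the step, and the statement follows by induction.
\end{proof}

By \eqref{eq:park} with $b=1$, we have $|w(I)|\le|I|$, with equality if and only if $|I\cap[a,n]|\le\rk_w(a,1)$ for all $a$.

\begin{definition}
Let $\Comp(w)$ be the set of $\beta\in\N^n$ such that
\[
\#\{i\ge a:\beta_i>0\}\le\rk_w(a,1)\qquad\text{for all }a\in[n].
\]
For $\beta\in\Comp(w)$, define $\beta^w\in\N^m$ by $I_r(\beta^w)=w(I_r(\beta))$ for all $r\ge1$.
\end{definition}

The sets $w(I_r(\beta))$ are nested and have the same sizes as the sets $I_r(\beta)$. So $\beta^w$ is well defined and $(\beta^w)^+=\beta^+$.

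\begin{theorem}\label{thm:one}
Let $w$ be a partial permutation, let $\RSK(A)=(P,Q)$, and write $K_+(Q)=K(\beta)$. Then $A\in\mathcal B_w$ if and only if $\beta\in\Comp(w)$ and $K_+(P)\le K(\beta^w)$. Consequently,
\begin{equation}\label{eq:one}
\sum_{A\in\mathcal B_w}(xy)^A=\sum_{\beta\in\Comp(w)}\hat K_\beta(x)\,K_{\beta^w}(y).
\end{equation}
\end{theorem}

\begin{proof}
Write $K_+(P)=K(\delta)$. By Corollary~\ref{cor:keys}, $A\in\mathcal B_w$ if and only if
\[
|I_r(\delta)\cap[b,m]|\le|I_r(\beta)\cap[a-1]|+\rk_w(a,b)
\]
for all $r\ge1$, $a\in[n+1]$ and $b\in[m]$; the case $a=n+1$ holds automatically. By \eqref{eq:park}, this is equivalent to
\[
|I_r(\delta)\cap[b,m]|\le|w(I_r(\beta))\cap[b,m]|\qquad\text{for all }r,b.
\]
The case $r=b=1$ says that $\beta\in\Comp(w)$. Given this, the inequalities say that $K(\delta)\le K(\beta^w)$, by \eqref{eq:order}. Summing $x^Qy^P$ over all such pairs gives \eqref{eq:one}.
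\end{proof}

All the level sets of $\beta$ can be parked at once.

\begin{proposition}\label{prop:direct}
Let $\beta\in\Comp(w)$. Start with $\eta=\beta$ and process the rooks by decreasing column. At the rook $(i,j)$, output $\max(\eta_1,\dots,\eta_i)$ in position $j$, and then make the simultaneous replacements
\[
\eta_p\longmapsto\min\bigl(\eta_p,\max(\eta_{p+1},\dots,\eta_i)\bigr)\quad(p<i),\qquad\eta_i\longmapsto0 .
\]
Output $0$ in the columns without a rook. The resulting composition is $\beta^w$.
\end{proposition}

\begin{proof}
For each $r\ge1$, the replacements remove from $I_r(\eta)$ its largest element not exceeding $i$, if there is one, and change nothing else. By induction, $I_r(\eta)$ is the set of free places in the process for $I_r(\beta)$. The rook $(i,j)$ parks in that process exactly when $\max(\eta_1,\dots,\eta_i)\ge r$.
\end{proof}

\begin{example}\label{ex:w}
Let $n=m=3$ and $w=\{(1,2),(2,1),(3,3)\}$. The only bound that is not automatic is $d_A(2,2)\le1$, so $\mathcal B_w$ is defined by $A_{23}A_{32}=0$. Here $\Comp(w)=\N^3$, and Proposition~\ref{prop:direct} gives
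\[
\beta^w=\bigl(\min(\beta_2,\beta_3),\ \min(\beta_1,\max(\beta_2,\beta_3)),\ \max(\beta_1,\beta_2,\beta_3)\bigr).
\]
\end{example}

\section{Two-sided rank conditions and Cauchy identities}\label{sec:two}

We now bound the northwest corners too. As in \cite[Section~5]{Pena}, rotation and evacuation turn statements about right keys into statements about left keys.

For arbitrary arrays $\sigma,\rho\colon[n]\times[m]\to\N\cup\{\infty\}$, let
\[
\mathcal B(\sigma,\rho)=\{A:d_{A^\circ}\le\sigma,\ d_A\le\rho\},\qquad
\Omega_{\sigma,\rho}(x,y)=\sum_{A\in\mathcal B(\sigma,\rho)}(xy)^A .
\]
This series has an algebraic meaning. Let $Z=(z_{ij})$ be an $n\times m$ matrix of variables over a field $\Bbbk$, where $z_{ij}$ has weight $x_iy_j$. Let $\mathcal I(\sigma,\rho)$ be the ideal generated, for all $(a,b)$, by the minors of size $\rho(a,b)+1$ of $Z^{a,b}$ and the minors of size $\sigma(a,b)+1$ of $(Z^\circ)^{a,b}$. Then $\Omega_{\sigma,\rho}$ is the multigraded Hilbert series of $\Bbbk[Z]/\mathcal I(\sigma,\rho)$; see Proposition~\ref{prop:hilbert}.

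For a partial permutation $v$ and a composition $\alpha$ with $\omega\alpha\in\Comp(v)$, put $\alpha_v=\omega\bigl((\omega\alpha)^v\bigr)$.

\begin{theorem}\label{thm:two}
Let $\RSK(A)=(P,Q)$, and write
\[
K_-(Q)=K(\alpha),\quad K_+(Q)=K(\beta),\quad K_-(P)=K(\gamma),\quad K_+(P)=K(\delta).
\]
\begin{enumerate}
\item For any arrays $\sigma$ and $\rho$, we have $A\in\mathcal B(\sigma,\rho)$ if and only if $d_{\omega\alpha,\omega\gamma}\le\sigma$ and $d_{\beta,\delta}\le\rho$.
\item For partial permutations $v$ and $w$, we have $A\in\mathcal B(\rk_v,\rk_w)$ if and only if $\omega\alpha\in\Comp(v)$, $\beta\in\Comp(w)$, and
\[
K(\alpha_v)\le K_-(P),\qquad K_+(P)\le K(\beta^w).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By (F4) and \eqref{eq:evac}, the insertion and recording tableaux of $A^\circ$ have right keys $K(\omega\gamma)$ and $K(\omega\alpha)$. Part (1) is therefore Corollary~\ref{cor:keys} applied to $A^\circ$ and to $A$. By Theorem~\ref{thm:one}, $A^\circ\in\mathcal B_v$ if and only if $\omega\alpha\in\Comp(v)$ and $K(\omega\gamma)\le K((\omega\alpha)^v)$. Since $\omega$ reverses the order on keys, the last inequality is $K(\alpha_v)\le K(\gamma)$. Together with Theorem~\ref{thm:one} for $A$, this proves (2).
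\end{proof}

\begin{corollary}\label{cor:cauchy}
For any arrays $\sigma$ and $\rho$,
\begin{equation}\label{eq:general}
\Omega_{\sigma,\rho}(x,y)=\sum_{\substack{\alpha^+=\beta^+=\gamma^+=\delta^+\\ d_{\omega\alpha,\omega\gamma}\le\sigma,\ \ d_{\beta,\delta}\le\rho}}\mathcal A_{\alpha,\beta}(x)\,\mathcal A_{\gamma,\delta}(y).
\end{equation}
For partial permutations $v$ and $w$,
\begin{equation}\label{eq:two}
\Omega_{\rk_v,\rk_w}(x,y)=\sum_{\substack{\alpha^+=\beta^+\\ \omega\alpha\in\Comp(v),\ \beta\in\Comp(w)}}\mathcal A_{\alpha,\beta}(x)\,K_{\alpha_v,\beta^w}(y).
\end{equation}
\end{corollary}

\begin{proof}
RSK is a bijection onto pairs of tableaux of equal shape, and $(xy)^A=x^Qy^P$. For \eqref{eq:general}, group the pairs described in Theorem~\ref{thm:two}(1) by their four keys. For \eqref{eq:two}, group those described in Theorem~\ref{thm:two}(2) by the two keys of $Q$.
\end{proof}

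\begin{example}
Let $v=w$ be the permutation of Example~\ref{ex:w}. The conditions on $A$ are $A_{12}A_{21}=0$ and $A_{23}A_{32}=0$. They involve disjoint pairs of cells, so \eqref{eq:two} becomes
\[
\frac{(1-x_1x_2y_1y_2)(1-x_2x_3y_2y_3)}{\prod_{i,j=1}^3(1-x_iy_j)}
=\sum_{\substack{\alpha,\beta\in\N^3\\\alpha^+=\beta^+}}\mathcal A_{\alpha,\beta}(x)\,K_{\alpha_v,\beta^w}(y),
\]
where $\beta^w$ is as in that example and
\[
\alpha_v=\bigl(\max(\alpha_1,\alpha_2,\alpha_3),\ \min(\alpha_3,\max(\alpha_1,\alpha_2)),\ \min(\alpha_1,\alpha_2)\bigr).
\]
No single cell is forbidden here, so this is not the kernel of a skew diagram.
\end{example}

\section{What the keys detect}\label{sec:converse}

By Corollary~\ref{cor:keys}, the right keys determine $d_A$. We show that they determine no finer invariant of the support.

\begin{theorem}\label{thm:converse}
Let $\Phi$ be a function on $\N^{n\times m}$ such that $\Phi(A)$ depends only on $\supp(A)$. Then $\Phi(A)$ is determined by the pair $(K_+(P),K_+(Q))$, where $(P,Q)=\RSK(A)$, if and only if it is determined by $d_A$.
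\end{theorem}

The proof uses two lemmas. Let $A^{\mathrm{key}}$ be the sum of the indicator matrices of the antidiagonals $E_r(A)$ of Remark~\ref{rem:E}.

\begin{lemma}\label{lem:keymatrix}
If $\RSK(A)=(P,Q)$, then $\RSK(A^{\mathrm{key}})=(K_+(P),K_+(Q))$.
\end{lemma}

\begin{proof}
Let $K_+(Q)=K(\beta)$ and $K_+(P)=K(\delta)$ have shape $\nu$, and let $\kappa$ be the RSK shape of $A^{\mathrm{key}}$. The antidiagonals $E_1(A),\dots,E_k(A)$ show that $g_k(A^{\mathrm{key}})\ge c_1+\dots+c_k$. By (F2), $\kappa\le\nu$ in dominance order. The row and column sums of $A^{\mathrm{key}}$ are $\beta$ and $\delta$. A tableau of shape $\kappa$ and content $\beta$ exists only if $\kappa\ge\beta^+=\nu$. So $\kappa=\nu$, and the only tableaux of this shape with contents $\delta$ and $\beta$ are $K(\delta)$ and $K(\beta)$.
\end{proof}

For $D\subseteq[n]\times[m]$, let $A_D$ be the matrix with support $D$ whose nonzero entries in row $i$ equal $M_i=(m+1)^{i-1}$.

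\begin{lemma}\label{lem:heavy}
The support of $(A_D)^{\mathrm{key}}$ depends only on the array $d_{A_D}$. Moreover, $d_{A_D}=\rk_w$ for a partial permutation $w$.
\end{lemma}

\begin{proof}
Write $A=A_D$ and $\RSK(A)=(P,Q)$. Let $I_r$ and $J_r$ be the columns of $K_+(Q)$ and $K_+(P)$. Fix $a\in[n+1]$, and put $M=M_a$ and $e_a=d_A(a,1)$. The entries of $A$ in the rows $i<a$ sum to at most $M-1$.

The matrix $A^{a,1}$ contains $M$ copies of an antidiagonal of size $e_a$, and no larger antidiagonal. By (F2), the first $M$ columns of its shape all have length $e_a$. By (F1), the shape of $P$ contains this shape, and it has fewer than $M$ additional cells. Hence $c_M=e_a$.

The entries of $Q$ smaller than $a$ fill a Young diagram with fewer than $M$ cells, so none lies in column $M$. By Lemma~\ref{lem:key}, $I_M\subseteq[a,n]$. On the other hand, \eqref{eq:intro2} with $b=1$ gives $|I_1\cap[a,n]|\le e_a$. Since the sets $I_r$ are nested, $I_r\cap[a,n]=I_M$ for all $r\le M$.

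Now consider the $r$-th term of \eqref{eq:intro2}. For $r\le M$ it equals $e_a-|J_r\cap[b-1]|$, which weakly increases with $r$. For $r\ge M$ it equals $|J_r\cap[b,m]|$, which weakly decreases. The maximum is thus attained at $r=M$. We have shown that, for all $a$ and $b$,
\begin{equation}\label{eq:heavy}
I_{M_a}=I_1\cap[a,n],\qquad |I_{M_a}|=d_A(a,1),\qquad |J_{M_a}\cap[b,m]|=d_A(a,b).
\end{equation}

These equations recover all the pairs $(I_{M_a},J_{M_a})$ from $d_A$. Their sizes descend from $c_1$ to $0$ in steps of at most one, and columns of equal length in a key coincide. So every pair $(I_r,J_r)$ is among them, which proves the first statement. The chain $J_{M_1}\supseteq\dots\supseteq J_{M_{n+1}}=\varnothing$ loses at most one element at each step. Therefore $w=\{(a,j):j\in J_{M_a}\setminus J_{M_{a+1}}\}$ is a partial permutation, and $\rk_w=d_A$ by \eqref{eq:heavy}.
\end{proof}

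The second statement of the lemma is also implicit in the relation between antidiagonals and pipe dreams in \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One direction is Corollary~\ref{cor:keys}. For the other, suppose that $\Phi$ is determined by the right keys, and let $D=\supp(A)$. Then
\[
\Phi(A)=\Phi(A_D)=\Phi\bigl((A_D)^{\mathrm{key}}\bigr),
\]
where the second equality follows from Lemma~\ref{lem:keymatrix}. By Lemma~\ref{lem:heavy}, the support of the last matrix depends only on $d_{A_D}=d_A$.
\end{proof}

We have not decided whether the analogous statement holds for the four keys and the pair $(d_{A^\circ},d_A)$. For conditions that forbid a set of cells, the two-sided question has a short answer.

\begin{proposition}
The condition $\supp(A)\subseteq D$ is determined by the left and right keys of $P$ and $Q$ if and only if $D$ is a skew Ferrers diagram.
\end{proposition}

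\begin{proof}
Containment in a skew diagram says that certain entries of $d_A$ and $d_{A^\circ}$ vanish, so Theorem~\ref{thm:two}(1) applies. Skew diagrams are exactly the convex subsets of $[n]\times[m]$ in the product order. If $D$ is not convex, choose cells $p<q<s$ with $p,s\in D$ and $q\notin D$. The biwords $pps$ and $pqs$ give one-row tableaux with the same first entries and the same last entries, and hence the same four keys. Only the first biword is supported on $D$.
\end{proof}

So other supports require more than keys, as in Corollary~\ref{cor:inverse}. The same is true of the higher Greene invariants. The $1\times2$ matrices $(2\ \,1)$ and $(1\ \,2)$ have the same four keys, while $g_2(A^{1,2})$ equals $1$ for the first and $2$ for the second.

\section{Specializations and relation to earlier identities}\label{sec:special}

\subsection{Ferrers and skew Ferrers diagrams}

Let $\lambda\subseteq(m^n)$. A matrix $A$ is supported on $\lambda$ if and only if $d_A(a,b)=0$ for all $(a,b)\notin\lambda$. By Remark~\ref{rem:E}, this holds if and only if every $E_r(A)$ lies in $\lambda$, that is, $j_t\le\lambda_{i_t}$ in every column. This is the $\lambda$-admissibility condition of \cite[Section~3]{Pena}. Applying it also to $A^\circ$ gives the skew theorem of \cite[Section~5]{Pena}.

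The identities specialize as well. Lemma~\ref{lem:heavy} with $D=\lambda$ gives a partial permutation $w_\lambda$ such that $\rk_{w_\lambda}(a,b)$ is the size of the longest antidiagonal in $\lambda\cap([a,n]\times[b,m])$. This array bounds $d_A$ whenever $A$ is supported on $\lambda$, and it vanishes outside $\lambda$. So $\mathcal B_{w_\lambda}$ is the set of matrices supported on $\lambda$, and \eqref{eq:one} becomes
\[
\prod_{(i,j)\in\lambda}\frac1{1-x_iy_j}=\sum_{\beta\in\Comp(w_\lambda)}\hat K_\beta(x)K_{\beta^{w_\lambda}}(y).
\]
The atoms are linearly independent, so this agrees term by term with the expansion in \cite{FKM,Pena}. In Pena's notation, $\Comp(w_\lambda)=\Comp(\lambda)$ and $\beta^{w_\lambda}=\beta^\lambda$. If $\mu^\vee$ is the rotated complement of $\mu$ in $(m^n)$, then \eqref{eq:two} with $v=w_{\mu^\vee}$ and $w=w_\lambda$ is Pena's expansion of the kernel of $\lambda/\mu$, up to terms that vanish.

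\subsection{Schubert determinantal and double Bruhat ideals}

Let $n=m$, let $w$ be a permutation, and let $w^\circ$ be its rotation. Then $\Comp(w)=\N^n$. Knutson and Miller \cite[Theorem~A]{KM} proved that the ring defined by the northwest rank conditions of $w^\circ$, with $z_{ij}$ of weight $x_i/y_j$, has Hilbert series $\mathfrak G_{w^\circ}(x;y)/\prod_{i,j}(1-x_i/y_j)$, where $\mathfrak G$ is the double Grothendieck polynomial. Hence Proposition~\ref{prop:hilbert} and Theorem~\ref{thm:one} give
\[
\frac{\mathfrak G_{w^\circ}(x_n,\dots,x_1;\,y_n^{-1},\dots,y_1^{-1})}{\prod_{i,j=1}^n(1-x_iy_j)}
=\sum_{\beta\in\N^n}\hat K_\beta(x)K_{\beta^w}(y).
\]
For the longest permutation this is Lascoux's staircase identity. An expansion of this form can also be reached by applying Demazure operators in $y$ to Lascoux's identity. What Theorem~\ref{thm:one} adds in this case is that ordinary RSK realizes the expansion on standard monomials.

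When $v$ and $w$ are both permutations, $\mathcal I(\rk_v,\rk_w)$ is a double Bruhat ideal in the sense of \cite{PSY2}. That paper expands its Hilbert series in the characters of a Levi subgroup that preserves the ideal. This subgroup may be just the torus, and the expansion is then the monomial one. The expansion \eqref{eq:two} requires no symmetry, and its indices are computed from $v$ and $w$ by Proposition~\ref{prop:direct}.

\appendix

\section{The kernels as Hilbert series}\label{app}

The following proposition is not new. The one-sided case for partial permutations is in \cite{KM}, and the general case belongs to Knutson's theory of Frobenius splittings \cite{Knutson}; see also \cite{PSY2}. We reproduce Knutson's argument in the form that we need, checking compatibility by orders of vanishing as in \cite{KV}. It is used only to interpret $\Omega_{\sigma,\rho}$.

\begin{proposition}\label{prop:hilbert}
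Over any field $\Bbbk$, the multigraded Hilbert series of $\Bbbk[Z]/\mathcal I(\sigma,\rho)$ is $\Omega_{\sigma,\rho}$.
\end{proposition}

\begin{proof}
The dimension of each graded piece of the ideal is the rank of an integer matrix. It is therefore enough to treat $S=\mathbb F_p[Z]$ for every prime $p$. Fix a term order in which the leading monomial of each minor is its antidiagonal.

Let $\mathfrak p$ be generated by the minors of size $s$ of an $a\times b$ northwest or southeast corner of $Z$, where $1\le s\le\min(a,b)$. It is classical that $\mathfrak p$ is prime of height $h=(a-s+1)(b-s+1)$ \cite{BV}, and that $\ini\mathfrak p$ is generated by the antidiagonals of these minors \cite{Sturmfels}. It suffices to prove that the initial ideal of a sum of such ideals is the sum of their initial ideals. The standard monomials of $\mathcal I(\sigma,\rho)$ are then the $z^A$ with $A\in\mathcal B(\sigma,\rho)$.

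Let $\Delta_t$ be the minor whose antidiagonal consists of all cells with $i+j=t$, and let $F=\prod_{t=2}^{n+m}\Delta_t$. The leading monomial of $F$ is $\pi=\prod_{i,j}z_{ij}$. Let $\Tr\colon S\to S$ be the linear map that sends $\pi^{p-1}\tau^p$ to $\tau$ for each monomial $\tau$, and all other monomials to $0$. It satisfies $\Tr(q^pg)=q\Tr(g)$. Put $\varphi(g)=\Tr(F^{p-1}g)$, and call a homogeneous ideal $L$ \emph{stable} if $\varphi(L)\subseteq L$. Sums and intersections of stable ideals are stable.

\smallskip\noindent\emph{Each $\mathfrak p$ is stable.}
Let $\mathfrak m$ be the maximal ideal of the regular local ring $S_{\mathfrak p}$. Let $e_t$ be the number of cells of the antidiagonal of $\Delta_t$ that lie in the corner, and suppose that $e_t\ge s$. If $\Delta_t$ has size $c$, then its rows and columns that miss the corner number $c-e_t$ in total. Its matrix therefore has rank at most $(s-1)+(c-e_t)$ modulo $\mathfrak m$, and so $\Delta_t\in\mathfrak m^{e_t-s+1}$. The sum of these exponents counts the contiguous $s\times s$ blocks of the corner, and equals $h$. Thus $F\in\mathfrak m^h$.

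Since $\mathfrak m$ has $h$ generators, $\mathfrak m^{h(p-1)+1}$ lies in the ideal generated by their $p$-th powers. For $g\in\mathfrak p$ there is consequently some $q\notin\mathfrak p$ such that $q^pF^{p-1}g$ is an $S$-linear combination of $p$-th powers of elements of $\mathfrak p$. Applying $\Tr$ gives $q\varphi(g)\in\mathfrak p$, and hence $\varphi(g)\in\mathfrak p$.

\smallskip\noindent\emph{Initial ideals of stable ideals add.}
If $g$ has leading monomial $\tau^p$, then $\varphi(g)$ has leading monomial $\tau$. So the initial ideal of a stable ideal is radical. For stable $L$ and $L'$, the inclusions
\[
\ini L\cdot\ini L'\subseteq\ini(L\cap L')\subseteq\ini L\cap\ini L'
\]
then force $\ini(L\cap L')=\ini L\cap\ini L'$. Comparing dimensions in each degree gives $\ini(L+L')=\ini L+\ini L'$. Induction on the number of summands completes the proof.
\end{proof}

\end{document}
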